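# Streaming Algorithms for Correlation Clustering on General Graphs without Predictions

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how many passes a semi-streaming algorithm needs for Correlation Clustering on general graphs, where a pair of vertices may be positive, negative or unlabeled. Earlier algorithms either store every negative edge (Ahn et al., ICML'15) or depend on an accurate predictor (Dong et al., 2025). We show that two passes over an insertion-only stream give an $O(\log n)$-approximation in $\tilde O(n)$ total space, on weighted graphs and without predictions. This matches the best ratio known for polynomial-time offline algorithms. One pass is not enough: the single-pass space complexity of an $\alpha$-approximation on unweighted graphs is $\tilde\Theta(n^2/\alpha)$. In dynamic streams, $\tilde O(n)$ space gives a polylogarithmic approximation in $O(\log\log n)$ passes and an $O(\log n)$-approximation in $O(\log n/\log\log n)$ passes. The multi-pass algorithms also apply to minimum multicut when the terminal pairs are part of the stream.

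## 1 Introduction

An instance of Correlation Clustering [BBC04] is a graph $G=(V,E^+\cup E^-)$ on $n$ vertices with weighted positive and negative edges. A clustering $\mathcal C$ is a partition of $V$, and its cost is

$$\mathrm{cost}_G(\mathcal C)=\mathrm{cost}^+_G(\mathcal C)+\mathrm{cost}^-_G(\mathcal C).$$

The first term is the weight of the positive edges that join different clusters. The second is the weight of the negative edges inside clusters. We write $\mathrm{OPT}$ for the minimum cost.

In the *semi-streaming* model, the edges arrive in arbitrary order and the algorithm has $\tilde O(n)=O(n\operatorname{polylog}n)$ space. A stream is *dynamic* if edges may be deleted, and *insertion-only* otherwise. Unweighted complete graphs are well understood in this model. One pass gives a $(3+\varepsilon)$-approximation [CKLPU24], and a sketch of size $\tilde O(n)$ supports any offline ratio up to an additive $o(1)$ [AKP25].

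Much less is known for general graphs. Offline, the problem is equivalent to minimum multicut, and the best known polynomial-time ratio is $O(\log n)$ [GVY96, CGW05, DEFI06]. Ahn, Cormode, Guha, McGregor and Wirth [ACGMW21] reached a logarithmic ratio in one pass by sparsifying the positive edges and storing all negative ones. Their space is $\tilde O(n+|E^-|)$, which can be quadratic.

Dong, Jiang, Li and Peng [DJLP25] removed the term $|E^-|$ by assuming an oracle for pairwise distances. If these distances form a fractional solution of cost at most $\beta\cdot\mathrm{OPT}$, their ratio is $O(\beta\log|E^-|)$. This leaves the underlying question open:

> Can a semi-streaming algorithm match the offline ratio on general graphs by itself, and how many passes does it need?

### 1.1 Our results

For insertion-only streams, the answer is yes, and the number of passes is exactly two. Table 1 summarizes our results. All our algorithms run in polynomial time, and their space bounds include post-processing. Weights are positive integers bounded by $\operatorname{poly}(n)$.

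**Table 1.** Streaming Correlation Clustering on general graphs.

| Source | Stream | Passes | Ratio | Space |
|---|---|---|---|---|
| [ACGMW21] | dynamic | 1 | $O(\log\lvert E^-\rvert)$ | $\tilde O(n+\lvert E^-\rvert)$ |
| [DJLP25] | dynamic, with predictor | 1 | $O(\beta\log\lvert E^-\rvert)$ | $\tilde O(n)$ |
| Theorem 1.1 | insertion-only | 2 | $O(\log n)$ | $\tilde O(n)$ |
| Theorem 1.2 | either, unweighted | 1 | $\alpha$ | $\tilde\Theta(n^2/\alpha)$ |
| Theorem 1.3(1) | dynamic | $O(\log\log n)$ | $\operatorname{polylog}n$ | $\tilde O(n)$ |
| Theorem 1.3(2) | dynamic | $O(\log n/\log\log n)$ | $O(\log n)$ | $\tilde O(n)$ |

**Theorem 1.1.** *There is a two-pass algorithm that uses $\tilde O(n)$ space and, with high probability, finds an $O(\log n)$-approximate clustering of a weighted general graph in an insertion-only stream. Deletions of positive edges are allowed.*

The ratio can be made $O(\log|E^-|)$ by switching to the algorithm of [ACGMW21] when $|E^-|\le n$. The next theorem shows that the second pass is necessary.

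**Theorem 1.2.** *Let $1\le\alpha\le n$.*

1. *A single-pass algorithm that finds an $\alpha$-approximate clustering with probability $2/3$ needs $\Omega(n^2/\alpha)$ bits on unweighted graphs and $\Omega(n^2)$ bits on weighted graphs, even in insertion-only streams.*
2. *If $\alpha\ge C\log n$ for a sufficiently large constant $C$, then on unweighted graphs one pass over a dynamic stream and $\tilde O(n^2/\alpha)$ space give an $\alpha$-approximation with high probability.*

Thus the best semi-streaming ratio on unweighted graphs falls from $\tilde\Theta(n)$ with one pass to $O(\log n)$ with two. Part 1 also applies to any learning-augmented algorithm that guarantees ratio $\alpha$ under *every* predictor, because the all-zero predictor can be hard-wired. Hence the robustness that [DJLP25] obtain on complete graphs is impossible on general graphs.

Our last theorem allows deletions of negative edges.

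**Theorem 1.3.** *For weighted general graphs in dynamic streams, the following can be found with high probability:*

1. *a $\operatorname{polylog}(n)$-approximation, in $O(\log\log n)$ passes and $\tilde O(n)$ space;*
2. *for any $4\le\tau\le n$, an $O(\log n)$-approximation, in $O(\log n/\log\tau)$ passes and $\tilde O(\tau n)$ space.*

Giving terminal pairs a large negative weight turns Theorems 1.1 and 1.3 into algorithms for minimum multicut. Their space does not depend on the number of pairs. Multicut on a star is vertex cover, for which $O(\log\log n)$ passes is also the best bound we know in dynamic semi-streaming (see [ABKNS25]). We do not prove that the pass bounds of Theorem 1.3 are optimal, and we have not optimized the polylogarithmic factors.

### 1.2 Technical overview

#### 1.2.1 Technical overview of the two-pass algorithm

The first pass sparsifies the positive edges. In the second pass, each negative edge has to be handled when it arrives and then forgotten. One could approximate the sparsifier by a tree [Räc08] and run an online multicut algorithm on it [AAABN06]. This gives a polylogarithmic ratio for multicut, because the loss of the tree is *multiplied* by the loss of the online algorithm. Our main idea makes the two losses *add*.

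We build a hierarchy of $O(\log n)$ partitions in which every part has a root. A negative edge belongs to the level where its endpoints are first separated. A clustering that satisfies this edge must separate at least one endpoint from the root of their last common part. Each level is therefore a vertex cover problem.

We price the cover by a cut function of the graph itself, rather than of a tree. An optimal clustering then pays for its own cut edges once per level, for $O(\log n)\cdot\mathrm{OPT}$ in total. It also pays for the hierarchy's boundary edges at vertices separated from their roots. Summed over *all* levels, this second payment is again $O(\log n)\cdot\mathrm{OPT}$ in expectation. Finally, each covering problem has a constant-factor algorithm that stores only one flow.

#### 1.2.2 Technical overview of the algorithms in dynamic streams

The flow cannot undo a deleted edge. Feeding it fresh samples of uncovered edges in successive passes proves Theorem 1.3(2).

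To use exponentially fewer passes, we pass to a covering problem on a forest, and simulate many rounds of a peeling algorithm on a sample of the vertices. The obstacle is that a decision at one node depends on decisions throughout its subtree. We flatten the forest and use an estimator that visits a child with probability proportional to its cost. These probabilities telescope, so the sampled vertices depend on only a small part of the input. A constant number of passes then reduces the average degree of the uncovered edges from $\Delta$ to $\Delta^{41/42}$.

### 1.3 Further related work

**Correlation Clustering.** On unweighted complete graphs, the offline ratio has reached $1.387$ [GS26]. For general graphs, recent sketches that evaluate a clustering either assume two clusters or store the negative edges [LNSW26]. Ahn et al. [ACGMW21] proved a single-pass $\Omega(n+|E^-|)$ bound for testing whether a weighted instance has cost zero. That does not directly give a bound for *finding* a clustering, since the positive components are optimal whenever $\mathrm{OPT}=0$.

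**Techniques.** Our hierarchy follows Räcke's construction [Räc08, AF09] from the random partitions of [CKR05, FRT04]. We need a variant of its guarantee and include a proof. The flow procedure is a form of the primal-dual method for vertex cover [BE81] and its extension to submodular costs [KY13]. The dynamic algorithms draw on filtering [LMSV11], peeling [PR07] and round compression [CLMMOS18].

## 2 Preliminaries

**Notations.** The graphs $G^+=(V,E^+)$ and $(V,E^-)$ are simple. The algorithms allow a pair to carry one edge of each sign, but the lower bound does not use this. Every update specifies the sign and full weight of its edge. We write $\delta(S)$ for the edges with exactly one endpoint in $S$. When a clustering is fixed, $x\not\sim y$ means that $x$ and $y$ are in different clusters.

We assume that $n$ is large. "With high probability" means with probability $1-1/\operatorname{poly}(n)$. Random reals are drawn to $O(\log n)$ bits, which changes probabilities by only $1/\operatorname{poly}(n)$.

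**Sparsifiers.** For fixed $\varepsilon>0$, one pass over a dynamic stream yields, with high probability, a reweighted subgraph with $\tilde O(n)$ edges that preserves all cuts of an unweighted graph within $1\pm\varepsilon$. This takes polynomial time and $\tilde O(n)$ space [KMMMNST20].

Apply this with $\varepsilon=1/5$ to each binary digit of the weights of $G^+$, and add the results. Multiply by $5/4$ and round the weights up to multiples of $n^{-2}$. The resulting subgraph $H$ overestimates each cut by a factor between $1$ and $2$. After scaling all positive and negative weights by $n^2$, they are integers again.

We write $c$ for the weights of $H$, and $\mathrm{cost}_H$ for the cost in the instance $(H,E^-)$. The positive cost is half the sum of the cut values of the clusters, so

$$\mathrm{cost}_G(\mathcal C)\le \mathrm{cost}_H(\mathcal C)\le 2\,\mathrm{cost}_G(\mathcal C)\qquad\text{for all }\mathcal C. \tag{1}$$

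**$\ell_0$-samplers.** Consider a subgraph specified by a rule that is fixed before a pass. An $\ell_0$-sampler returns a uniformly random edge of this subgraph, up to error $1/\operatorname{poly}(n)$, using $\operatorname{polylog}n$ space in a dynamic stream [JST11]. If the subgraph has at most $s$ edges, $O(s\log n)$ samplers recover all of them with high probability.

## 3 The rooted hierarchy

The following object replaces the predictor. It depends only on the positive edges.

**Definition 3.1.** A *rooted hierarchy* of depth $h$ consists of partitions $\mathcal P_0,\dots,\mathcal P_h$ of $V$ and maps $r_0,\dots,r_h:V\to V$ with these properties:

1. Each partition refines the previous one. The parts of $\mathcal P_0$ are the components of $H$, and those of $\mathcal P_h$ are single vertices.
2. The map $r_i$ is constant on each part of $\mathcal P_i$, and $r_h(x)=x$.

Let $d_i(x)$ be the weight of the edges of $H$ that join $x$ to other parts of $\mathcal P_i$. Note that $d_i(x)\le d_{i+1}(x)$. For a clustering $\mathcal C$, define

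$$\Phi(\mathcal C)=\sum_{i=1}^h\sum_{x\in V}d_i(x)\cdot\mathbf 1[x\not\sim r_{i-1}(x)].$$

**Lemma 3.2.** *Given $H$, one can sample a rooted hierarchy of depth $h=O(\log n)$ in polynomial time and $\tilde O(n)$ space such that, for every fixed clustering $\mathcal C$,*

$$\mathbb E[\Phi(\mathcal C)]\le O(\log n)\cdot\mathrm{cost}_H^+(\mathcal C).$$

The proof is in Appendix A.

For $1\le i\le h$, let $D_i$ be the set of negative edges whose endpoints lie in one part of $\mathcal P_{i-1}$ but in different parts of $\mathcal P_i$. The remaining negative edges join different components of $H$. All clusterings that we construct from a hierarchy refine $\mathcal P_0$, and so satisfy those edges.

## 4 Our algorithm in insertion-only streams

### 4.1 Offline version

For each level $i\ge1$, define an undirected network $N_i$ on $V$ and a new sink $\bot$. It contains the edges of $H$ that lie inside parts of $\mathcal P_i$, with capacities $c$. It also joins each $x$ to $\bot$ with capacity $d_i(x)$.

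For $S\subseteq V$, let $f_i(S)$ be the capacity of the edges leaving $S$ in $N_i$. Let $\mathrm{unc}_i(S)$ be the weight of the edges of $D_i$ with no endpoint in $S$. The problem at level $i$ is to minimize

$$\mathrm{val}_i(S)=f_i(S)+\mathrm{unc}_i(S).$$

Given sets $S_1,\dots,S_h$, let $\mathcal C(S_1,\dots,S_h)$ be the common refinement of $\mathcal P_0$ and the $h$ partitions

$$\{V\setminus S_i\}\cup\{B\cap S_i:B\in\mathcal P_i\}.$$

**Lemma 4.1.**

1. *For all $S_1,\dots,S_h$, the clustering $\mathcal C(S_1,\dots,S_h)$ has $\mathrm{cost}_H$ at most $\sum_i\mathrm{val}_i(S_i)$.*
2. *For every clustering $\mathcal C$,*
$$\sum_{i=1}^h\min_S\mathrm{val}_i(S)\le h\cdot\mathrm{cost}_H^+(\mathcal C)+\Phi(\mathcal C)+\mathrm{cost}_H^-(\mathcal C).$$

*Proof.* (1) Consider a positive edge cut by the $i$-th partition. If it lies inside a part of $\mathcal P_i$, it has exactly one endpoint in $S_i$. Otherwise it contributes to $d_i(x)$ for an endpoint $x\in S_i$. In both cases $f_i(S_i)$ counts it.

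An edge of $D_i$ with an endpoint in $S_i$ is cut by the $i$-th partition, since its endpoints lie in different parts of $\mathcal P_i$. The other edges of $D_i$ are counted by $\mathrm{unc}_i(S_i)$.

(2) Take $S_i^*=\{x:x\not\sim r_{i-1}(x)\}$. The endpoints of an edge of $D_i$ have the same root $r_{i-1}$. If neither is in $S_i^*$, both belong to the cluster of that root, and $\mathcal C$ pays for the edge. The sets $D_i$ are disjoint, so

$$\sum_i\mathrm{unc}_i(S_i^*)\le\mathrm{cost}_H^-(\mathcal C).$$

The endpoints of a positive edge inside a part of $\mathcal P_i$ also have the same root $r_{i-1}$. If exactly one of them is in $S_i^*$, then $\mathcal C$ cuts the edge. Hence

$$f_i(S_i^*)\le\mathrm{cost}_H^+(\mathcal C)+\sum_{x\in S_i^*}d_i(x).$$

Summing over $i$ proves the claim. ∎

### 4.2 Implementation in streams

We solve each level with the following procedure. It is stated for general networks because Section 5 uses it again.

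**Lemma 4.2.** *Let $N$ be an undirected network with sink $\bot$ and cut function $f$. Weighted pairs of nodes arrive one at a time, possibly with repetitions, and each pair joins two different components of $N-\bot$. Let $\mathrm{unc}(S)$ be the weight of the pairs seen so far that have no endpoint in $S$.*

*In polynomial time per pair and space linear in the size of $N$, one can maintain a growing set $S$ of non-sink nodes and a nondecreasing number $Y$ such that*

$$f(S)\le2Y,\qquad \mathrm{unc}(S)\le Y,\qquad Y\le f(S')+\mathrm{unc}(S')$$

*for every set $S'$ of non-sink nodes.*

*Proof.* Maintain a flow into $\bot$, initially zero, and let $\mathrm{out}(x)\ge0$ be the net flow out of node $x$. Let $S$ consist of the nodes with no residual path to $\bot$. Initially $Y=0$.

When a pair $uv$ of weight $w$ arrives, compute the maximum residual flow values from $u$ to $\bot$ and from $v$ to $\bot$. Let $y$ be the minimum of these two values and $w$. Augment by $y$ units from each of $u$ and $v$, and add $y$ to $Y$. The two augmentations use different components of $N-\bot$, so they do not interfere.

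No residual arc leaves $S$, so no augmenting path enters $S$. Thus $S$ only grows. Every edge leaving $S$ is saturated outward, which gives $f(S)=\mathrm{out}(S)\le2Y$.

If $y<w$, then $u$ or $v$ belongs to $S$ after the augmentation. So each pair with no endpoint in $S$ contributed its whole weight to $Y$. This gives $\mathrm{unc}(S)\le Y$.

Finally, the pairs with an endpoint in $S'$ contribute at most $\mathrm{out}(S')\le f(S')$ to $Y$. The other pairs contribute at most $\mathrm{unc}(S')$. ∎

**Algorithm 1.**

- **First pass.** Compute the sparsifier $H$.
- **Between the passes.** Sample $\Theta(\log n)$ independent hierarchies by Lemma 3.2.
- **Second pass.** For each hierarchy and each level $i$, run Lemma 4.2 on $N_i$ with the edges of $D_i$. Call the results $S_i$ and $Y_i$.
- **Post-processing.** Choose the hierarchy with the smallest $\sum_iY_i$, and return its clustering $\mathcal C(S_1,\dots,S_h)$.

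### 4.3 Analysis of Algorithm 1

**Space complexity.** There are $O(\log^2n)$ networks, each with $\tilde O(n)$ edges. No negative edge is stored, and all steps take polynomial time.

**Approximation guarantee.** Condition on (1), and let $\mathcal C^*$ be an optimal clustering. For one hierarchy, Lemmas 4.2, 4.1(2) and 3.2 give

$$\mathbb E\Big[\sum_iY_i\Big]\le h\cdot\mathrm{cost}_H^+(\mathcal C^*)+\mathbb E[\Phi(\mathcal C^*)]+\mathrm{cost}_H^-(\mathcal C^*)=O(\log n)\cdot\mathrm{OPT}.$$

By Markov's inequality, each hierarchy has $\sum_iY_i=O(\log n)\cdot\mathrm{OPT}$ with probability at least $1/2$. So with high probability the chosen hierarchy does. By Lemmas 4.1(1) and 4.2, the output has $\mathrm{cost}_H$ at most $3\sum_iY_i$. Together with (1), this proves Theorem 1.1. ∎

## 5 Our algorithms in dynamic streams

Both algorithms compute $H$ and the hierarchies as in Algorithm 1. They round the negative weights up to powers of two, which loses a factor of at most $2$.

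### 5.1 A logarithmic approximation

*Proof of Theorem 1.3(2).* Fix a hierarchy and a level $i$. Choose $J=O(\log n/\log\tau)$ so that $\tau^J$ is at least twice the total negative weight. We run one copy of Lemma 4.2 on $N_i$ over $J$ passes.

Let $W_j$ be the weight of the edges of $D_i$ with no endpoint in the current set $S$ at the start of pass $j$. If $W_j=0$, stop. Otherwise draw $s=\lceil16\tau n\rceil$ of these edges independently, with probability proportional to weight. One counter and $s$ samplers per weight class suffice for this. After the pass, feed each sampled edge to Lemma 4.2 with weight $2^{j-J}W_j/s$.

For $S'\subseteq V$, let $\mu(S')$ be the fraction of the weight $W_j$ that has no endpoint in $S'$. Let $\hat\mu(S')$ be the corresponding fraction of the sample. If $\mu(S')\ge1/\tau$, a Chernoff bound gives

$$\Pr[\hat\mu(S')<\mu(S')/2]\le e^{-2n}.$$

So with high probability $\mu\le2\hat\mu+1/\tau$ holds for all $2^n$ sets, including the updated set $S$.

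Let $Y_i$ be the final value of $Y$. Lemma 4.2 gives $2^{j-J}W_j\,\hat\mu(S)\le Y_i$, and hence

$$W_{j+1}\le2^{J-j+1}Y_i+W_j/\tau .$$

Since $\tau\ge4$, unrolling gives $W_{J+1}\le4Y_i+1/2$. As $W_{J+1}$ is an integer, $W_{J+1}\le8Y_i$. The final set therefore has $\mathrm{val}_i(S)\le10Y_i$.

Let $S^*$ minimize $\mathrm{val}_i$. The weight fed in pass $j$ with no endpoint in $S^*$ has expectation at most $2^{j-J}\mathrm{unc}_i(S^*)$. Thus $\mathbb E[Y_i]\le2\,\mathrm{val}_i(S^*)$. We run all levels and hierarchies in parallel and finish as in Section 4.3. ∎

### 5.2 A polylogarithmic approximation in $O(\log\log n)$ passes

We reduce to a covering problem on a rooted forest whose leaves are the vertices. We identify each node with the set of leaves below it, and regard a node as its own ancestor. A set of nodes *covers* an edge if one of them contains an endpoint.

**Lemma 5.1.** *Let $\mathcal F$ be such a forest, with at most $h=O(\log n)$ nodes on each root-to-leaf path and integer node costs $0\le\gamma(B)\le\operatorname{poly}(n)$. Let $D$ be a simple graph in a dynamic stream, each of whose edges joins two different trees. We are given an integer $1\le w\le\operatorname{poly}(n)$ and a budget $b>0$. Put $k=b/w$.*

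*Suppose that some set $F^*$ of nodes has $\gamma(F^*)\le b$ and leaves at most $k$ edges uncovered. Then, in $O(\log\log n)$ passes and $\tilde O(n)$ space, one can find with high probability a set of cost at most $b\operatorname{polylog}n$ that leaves at most $k\operatorname{polylog}n$ edges uncovered.*

The proof is in Appendix B.

*Proof of Theorem 1.3(1).* Fix a hierarchy. Let $\mathcal F_i$ be the forest of the parts of $\mathcal P_i,\dots,\mathcal P_h$. A part $B\in\mathcal P_j$ costs

$$\gamma(B)=c(\delta(B))=\sum_{x\in B}d_j(x).$$

Let $\mathcal C^*$ be an optimal clustering. Let $F_i^*$ consist of the parts $B\in\mathcal P_j$, for $j\ge i$, whose vertices $x$ satisfy $r_j(x)\not\sim r_{j-1}(x)$. A vertex $x$ in none of these parts is in the same cluster as $r_{i-1}(x)$. So $\mathcal C^*$ pays for every edge of $D_i$ that $F_i^*$ leaves uncovered. Also,

$$\gamma(F_i^*)\le\sum_{j=1}^h\sum_xd_j(x)\big(\mathbf 1[x\not\sim r_{j-1}(x)]+\mathbf 1[x\not\sim r_j(x)]\big)\le2\Phi(\mathcal C^*),$$

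where we used $d_j\le d_{j+1}$ and $r_h(x)=x$. Put $U=2\Phi(\mathcal C^*)+\mathrm{cost}_H^-(\mathcal C^*)$.

For each level $i$ and weight $w$, apply Lemma 5.1 to $\mathcal F_i$ and the edges of $D_i$ of weight $w$. Do this in parallel for all powers of two $b\in[1/n,\operatorname{poly}(n)]$, and abort any run that exceeds the pass or space bound. One more pass computes the *value* of each run, namely its node cost plus its uncovered weight. For each $(i,w)$, keep the run of smallest value.

The hypothesis of the lemma holds for the smallest guess $b\ge U$. So each kept value is at most $U\operatorname{polylog}n$. This includes the case $U=0$, because the value is then an integer smaller than $1$.

Return the common refinement of $\mathcal P_0$ and the partitions $\{B,V\setminus B\}$ over all chosen nodes $B$. A node of $\mathcal F_i$ contains at most one endpoint of an edge of $D_i$, so every covered edge is satisfied. The cost is therefore at most the sum of the $O(\log^2n)$ kept values.

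With probability at least $1/2$, Lemma 3.2 gives $U=O(\log n)\cdot\mathrm{OPT}$. We use the hierarchy with the smallest sum among $\Theta(\log n)$ independent ones. ∎

## 6 The single-pass tradeoff

*Proof of Theorem 1.2(1).* We reduce from Index. Alice holds a bit string and sends one message to Bob, who must report the bit at a position known only to him. Success probability $2/3$ requires a message of length linear in the length of the string [KNR99].

Let $k=\lfloor\sqrt\alpha\rfloor+1$. Form two special vertices $a,a'$ and $N=\lfloor(n-2)/k\rfloor$ disjoint groups $V_1,\dots,V_N$ of $k$ other vertices each. Alice holds a bit $x_{ij}$ for every $i<j$. If $x_{ij}=1$, she inserts all $k^2$ negative edges between $V_i$ and $V_j$. She then sends the algorithm's memory to Bob.

Bob, who wants $x_{ij}$, inserts positive edges from $a$ to all of $V_i$, from $a'$ to all of $V_j$, and between $a$ and $a'$. Let $Q=V_i\cup V_j\cup\{a,a'\}$.

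- If $x_{ij}=0$, then $\mathrm{OPT}=0$. The output must cut no positive edge, so it keeps $Q$ in one cluster.
- If $x_{ij}=1$, then cutting only the positive edge $aa'$ shows that $\mathrm{OPT}\le1$. Keeping $Q$ in one cluster costs at least $k^2>\alpha$, so the output must split $Q$.

Bob thus learns $x_{ij}$, and the memory has $\Omega(N^2)=\Omega(n^2/\alpha)$ bits. For weighted graphs, take $k=1$ and give the negative edges weight $\lfloor\alpha\rfloor+1$. ∎

*Proof of Theorem 1.2(2).* Let $p=\min\{1,C'\log^2n/\alpha\}$ for a large constant $C'$. Before the stream, choose each pair of vertices independently with probability $p$. During the stream, compute $H$ and record which chosen pairs carry negative edges. With high probability this takes $\tilde O(n^2/\alpha)$ space.

Let $G'$ be $G$ with only the recorded negative edges. Run the rest of Algorithm 1 on $G'$ from memory. Then split each cluster into its connected components in $H$, which does not increase the cost measured with $H$. The result $\mathcal C$ has clusters that are connected in $G^+$, and

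$$\mathrm{cost}_{G'}(\mathcal C)=O(\log n)\cdot\mathrm{OPT}.$$

If $p=1$, we are done. If $\mathrm{OPT}=0$, then $\mathcal C$ is the partition into components of $G^+$, which is optimal. So assume $p<1$ and $\mathrm{OPT}\ge1$, with all costs in the original unit weights.

A clustering with connected clusters is determined by the positive edges it cuts. Hence at most $n^{2k}$ such clusterings cut exactly $k$ positive edges. Suppose one of them has at least $40(k+1)\ln n/p$ negative edges inside its clusters. By a Chernoff bound, less than a $p/2$ fraction of those edges is recorded with probability at most $n^{-5(k+1)}$.

A union bound over all $k$ and all such clusterings gives, with high probability,

$$\mathrm{cost}_G(\mathcal C)\le O(\log n/p)\cdot\big(\mathrm{cost}_{G'}(\mathcal C)+1\big)=O(\log^2n/p)\cdot\mathrm{OPT}.$$

This is at most $\alpha\cdot\mathrm{OPT}$ when $C'$ is large. ∎

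## Appendix A. Omitted proof of Section 3

We prove Lemma 3.2. We may assume that $H$ has $m\ge1$ edges. Put $\Lambda=m\max_ec_e$. Let $\Gamma$ be the smallest power of two that is at least $6n\Lambda$, and let $h=1+\log_2\Gamma$.

### A.1 A hierarchy for given edge lengths

Give each edge $e$ an integer length $\ell_e\in[1,6\Lambda]$. Choose a uniformly random order of $V$ and an independent uniform $\xi\in[1,2)$, and put $\rho_i=\xi\Gamma/2^i$.

Let $r_i(x)$ be the first vertex in the order within distance $\rho_i$ of $x$. Put $x$ and $y$ in the same part of $\mathcal P_i$ if $r_j(x)=r_j(y)$ for all $j\le i$. Since $\rho_0$ exceeds every finite distance and $\rho_h<1$, this is a rooted hierarchy. Only the integer parts of the radii matter, so $O(\log n)$ bits of $\xi$ suffice.

For each $i\ge1$ and each $x$, route $d_i(x)$ units along a shortest path from $x$ to $r_{i-1}(x)$. Let $\mathrm{load}(e)$ be the total amount routed through $e$. If $x\not\sim r_{i-1}(x)$, this path contains an edge cut by $\mathcal C$. Therefore

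$$\Phi(\mathcal C)\le\sum_{e\text{ cut by }\mathcal C}\mathrm{load}(e). \tag{2}$$

We claim that

$$\mathbb E\Big[\sum_e\ell_e\,\mathrm{load}(e)\Big]\le16(1+\ln n)\sum_ec_e\ell_e. \tag{3}$$

Fix an edge $e=xy$, and let $j$ be the first level with $r_j(x)\ne r_j(y)$. The edge contributes $c_e$ to $d_i(x)$ and $d_i(y)$ exactly when $i\ge j$. The paths used for these contributions have total length at most $2\sum_{i\ge j}\rho_{i-1}\le8\rho_j$. It remains to bound $\mathbb E[\rho_j]$.

List the vertices of the component as $v_1,v_2,\dots$, sorted by their distances $a_1\le a_2\le\cdots$ from $\{x,y\}$. Let $v_k$ be the first vertex in the random order with $a_k\le\rho_j$. It precedes $v_1,\dots,v_{k-1}$ in that order. It is within distance $\rho_j$ of only one of $x$ and $y$, since otherwise it would be the root of both. Hence $\rho_j\in[a_k,a_k+\ell_e)$.

For a fixed $k$, the vertex $v_k$ precedes $v_1,\dots,v_{k-1}$ with probability $1/k$, independently of $\xi$. The radii $\rho_i$ are uniform on disjoint intervals, and on each interval the radius times its density is at most $2$. Therefore

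$$\mathbb E[\rho_j]\le\sum_k\frac1k\,\mathbb E\Big[\sum_i\rho_i\,\mathbf 1\big[\rho_i\in[a_k,a_k+\ell_e)\big]\Big]\le2(1+\ln n)\,\ell_e .$$

This proves (3).

### A.2 Choosing the lengths

Put $K=2h\sum_ec_e$, so that $\mathrm{load}(e)/c_e\le K$ always. We run $T=K\lceil\ln(2m)\rceil$ rounds of multiplicative weights. Let $A_e$ be the sum of the loads of $e$ in the rounds so far, and define

$$\Psi=\sum_e\exp\Big(\frac{A_e}{Kc_e}\Big),\qquad \mu_e=\frac1\Psi\exp\Big(\frac{A_e}{Kc_e}\Big),\qquad x_e=\frac{\Lambda(\mu_e+1/m)}{c_e}.$$

We have $1\le x_e\le2\Lambda$. In each round, choose integers $\ell_e\in[x_e,3x_e]$ and sample a hierarchy as in Section A.1. Then $\ell_e\le6\Lambda$, $\sum_ec_e\ell_e\le6\Lambda$, and $\mu_e/c_e\le\ell_e/\Lambda$. By (3), conditional on the earlier rounds,

$$\mathbb E\Big[\sum_e\mu_e\,\mathrm{load}(e)/c_e\Big]\le96(1+\ln n).$$

Since $\exp(y)\le1+2y$ on $[0,1]$, one round increases $\ln\Psi$ by at most $192(1+\ln n)/K$ in expectation. Initially $\Psi=m$, and always $A_e/(Kc_e)\le\ln\Psi$. After $T$ rounds, every edge therefore satisfies

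$$\frac{\mathbb E[A_e]}{Tc_e}\le\frac{K\ln m}{T}+192(1+\ln n)=O(\log n).$$

Choose a round uniformly at random in advance and output its hierarchy. Then $\mathbb E[\mathrm{load}(e)]=O(\log n)\,c_e$ for every $e$, and (2) gives the required bound.

We store only the integers $A_e$, the current lengths and one hierarchy. Shortest paths are computed from one source at a time. The space is $\tilde O(n)$, and the time is polynomial because $T\le\operatorname{poly}(n)$. ∎

## Appendix B. Omitted proof of Section 5

We prove Lemma 5.1. Fix an integer $\lambda=\Theta(\log n)$ with $\lambda\ge\max\{h,\log_2n,300\}$. Adding a node to the solution is called *buying* it.

Replace the cost of each node by the minimum cost of its ancestors. Buying the node will mean buying that ancestor. Costs are now nonincreasing from roots to leaves, and the hypothesis still holds.

### B.1 Phases

The algorithm works in phases. In each phase, $D$ denotes the edges not yet covered. One pass computes their number $m$ and all degrees. Put $\Delta=m/n$.

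- If $m\le\lambda^4k$, stop.
- Otherwise, if $\Delta\le\lambda^{168}$, recover $D$ in one pass and finish as follows.

Form a network by joining each node $B$ to its parent, or to $\bot$ if it is a root, with capacity $\gamma(B)$. Apply Lemma 4.2 with weight $w$ on every edge of $D$. Taking $S'$ to be the nodes of $F^*$ and their descendants shows that $Y\le2b$. Buy the nodes of $S$ whose parents are not in $S$. They cost at most $f(S)\le4b$ and leave at most $2k$ edges uncovered.

In all other cases, let $L$ be the largest integer with

$$M:=\lambda^L\le\min\{\Delta^{1/21},\,m/k\}.$$

Then $1\le L\le\lambda$. Sections B.2–B.4 show that, with high probability, two more passes buy nodes of total cost $O(\lambda^6b)$ and leave at most $\lambda^3m/M$ edges uncovered. By the maximality of $L$,

$$\lambda^3m/M\le\lambda^4\max\{m/\Delta^{1/21},\,k\}.$$

Since $\lambda^4<\Delta^{1/42}$, either the next phase stops or $\Delta$ drops to at most $\Delta^{41/42}$. There are thus $O(\log\log n)$ phases, which proves the lemma.

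### B.2 Flattening the forest

Put $s(u)=\max\{\deg(u),\Delta\}$, and extend $s$ additively to sets. Then $s(V)\le3m$. Put $z_j=\lambda^jb/m$, and call a node $B$ *$j$-cheap* if $\gamma(B)\le z_js(B)$.

Buy all $0$-cheap nodes, at cost at most $z_0hs(V)\le3hb$. Let $V'$ be the set of vertices in none of them.

For $1\le j\le L$, group the vertices of $V'$ by their lowest $j$-cheap ancestor, omitting vertices that have none. Each group is a *$j$-piece*. Its cost $\kappa$ is the cost of that ancestor, and buying the piece means buying the ancestor.

Every $j$-cheap node is $(j+1)$-cheap. So vertices with the same lowest $(j+1)$-cheap ancestor have the same $j$-cheap ancestors. It follows that, for $j<L$, each $j$-piece is a disjoint union of $(j+1)$-pieces. The pieces therefore form a forest $\mathcal T$.

Add each $u\in V'$ as a leaf below its $L$-piece $P$, with $\kappa(u)=\min\{z_Ls(u),\kappa(P)\}$. If $u$ has no $L$-piece, add it as an isolated leaf with $\kappa(u)=z_Ls(u)$. These added leaves are never bought.

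The forest $\mathcal T$ has height at most $L$, and $\kappa$ is nonincreasing downward. No vertex of $V'$ has a $0$-cheap ancestor, so

$$\kappa(P)\ge z_0s(P)\ \text{ for every node }P,\qquad \kappa(u)\le z_Ls(u)\ \text{ for every leaf }u. \tag{4}$$

**Lemma B.1.** *Some set $F'$ of pieces has $\kappa(F')\le\lambda hb$ and covers all but $2m/M$ of the edges of $D$ inside $V'$.*

*Proof.* The set $F^*$ leaves at most $k\le m/M$ edges uncovered. Its nodes that are not $L$-cheap cover at most $b/z_L=m/M$ edges. Its $0$-cheap nodes are disjoint from $V'$.

For any other $B\in F^*$, let $j\ge1$ be the least index for which $B$ is $j$-cheap. Take the $j$-pieces defined by $B$ and its descendants. They contain $B\cap V'$. Each vertex has at most $h$ ancestors, so their total cost is at most $z_jhs(B)\le\lambda h\gamma(B)$. ∎

### B.3 The peeling process

We first describe the process assuming full access to $D$. An edge is *active* if both endpoints are in $V'$ and neither is in a bought piece. Put

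$$p=\Delta^{-2/3},\qquad p_u=p\Delta/s(u)\le p .$$

There are rounds $t=1,\dots,L$. In round $t$, let $a(P)$ be the sum of the active degrees of the vertices of $P$ at the start of the round, and put $\theta(P)=\kappa(P)/z_t$. The round has three steps.

1. Draw independent uniform values $\phi_t(v)\in[0,1]$. Let $X(u)$ be $1/p_u$ times the number of active edges $uv$ with $\phi_t(v)\le p_u$. Put $X(P)=\sum_{u\in P}X(u)$.
2. Perform $\lambda^2$ independent trials. In each trial, *link* every non-root node $Q$ to its parent $P$ independently, with probability $q(Q)=\min\{1,\lambda^3\kappa(Q)/\kappa(P)\}$. Put $Z(u)=X(u)$ at the leaves, and
$$Z(P)=\sum_{Q\text{ a linked child of }P}Z(Q)/q(Q).$$
3. Buy each piece $P$ for which the median of $Z(P)$ over the trials is at least $\theta(P)$.

**Lemma B.2.** *With high probability, in every round, each piece bought in that round has $a(P)\ge\theta(P)/2$, and each other piece has $a(P)\le2\theta(P)$.*

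*Proof.* Assume the statement for the earlier rounds. We first check that $a(P)\le2\lambda\theta(P)$ for every node. In round $1$ this follows from (4). In later rounds it follows for pieces from the previous round, since bought pieces have no active edges. For a leaf it follows from $a(u)\le s(u)$ and the bound for its parent, if it has one.

The variable $X(P)$ has mean $a(P)$. It is a sum of independent terms, one for each $\phi_t(v)$. By (4) and $\Delta^{1/3}\ge M^7$, each term is at most

$$\sum_{u\in P}\frac1{p_u}=\frac{s(P)}{p\Delta}\le\frac{M\theta(P)}{\Delta^{1/3}}\le\frac{\theta(P)}{\lambda^2}.$$

Bernstein's inequality gives, with high probability for all nodes,

$$|X(P)-a(P)|\le\big(a(P)+\theta(P)\big)/10. \tag{5}$$

In particular, $X(P)\le3\lambda\theta(P)$. Fix values $\phi_t$ for which this holds.

In each trial, $\mathbb E[Z(P)]=X(P)$. We show by induction that a node of height at most $j$ satisfies

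$$\operatorname{Var}Z(P)\le3j\,\theta(P)X(P)/\lambda^2 .$$

Leaves have variance zero. For a piece, independence of the children gives

$$\operatorname{Var}Z(P)=\sum_{Q\text{ a child of }P}\left(\frac{\operatorname{Var}Z(Q)}{q(Q)}+\Big(\frac1{q(Q)}-1\Big)X(Q)^2\right).$$

The definition of $q$ and the monotonicity of $\kappa$ imply

$$\frac{\theta(Q)}{q(Q)}\le\theta(P),\qquad\Big(\frac1{q(Q)}-1\Big)\theta(Q)\le\frac{\theta(P)}{\lambda^3}.$$

So the two terms for $Q$ are at most $3(j-1)\theta(P)X(Q)/\lambda^2$ and $3\theta(P)X(Q)/\lambda^2$. Summing over $Q$ completes the induction.

Since $j\le L\le\lambda$, Chebyshev's inequality shows that

$$|Z(P)-X(P)|\le\big(X(P)+\theta(P)\big)/10$$

fails with probability at most $75/\lambda\le1/4$. With high probability, the median satisfies this bound for every $P$. By (5), the median then lies between $0.81a(P)-0.19\theta(P)$ and $1.21a(P)+0.21\theta(P)$. Both assertions follow. ∎

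Let $m_t$ be the number of active edges after round $t$, so that $m_0\le m$. Apart from the $2m/M$ exceptions in Lemma B.1, every active edge has an endpoint in an unbought piece of $F'$. By Lemma B.2,

$$m_t\le\frac{2\kappa(F')}{z_t}+\frac{2m}M\le\frac{(2\lambda h+2)\,m}{\lambda^t}\le\frac{\lambda^3m}{\lambda^t}.$$

Each vertex lies in at most $L$ pieces. The pieces bought in round $t$ therefore cost at most

$$2z_t\sum_{\text{pieces }P}a(P)\le4Lz_tm_{t-1}\le4L\lambda^4b .$$

So the phase costs $O(\lambda^6b)$ and leaves at most $m_L\le\lambda^3m/M$ edges uncovered, as claimed in Section B.1.

### B.4 Implementation in two passes

Draw and store all values $\phi_t$ and all links in advance. This takes $\tilde O(n)$ space. Let

$$R=\{v\in V':\phi_t(v)\le p\text{ for some }t\}.$$

Call a node of $\mathcal T$ *needed* if it can be reached from an ancestor of a vertex of $R$ by following links downward. The links may come from any rounds and trials. The needed nodes include $R$, and they are closed under taking parents and linked children.

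**Few edges are needed.** There are at most $\lambda^3$ trials in total. So a node $Q$ with parent $P$ is linked in some trial with probability at most $\lambda^6\kappa(Q)/\kappa(P)$, independently of the other nodes. These bounds telescope along a path. By (4), a leaf $u$ is reached from an ancestor $P$ with probability at most

$$\lambda^{6L}\,\frac{\kappa(u)}{\kappa(P)}\le M^7\,\frac{s(u)}{s(P)}.$$

Each node thus reaches at most $M^7$ leaves in expectation. The links are independent of $R$, and $\mathbb E|R|\le Lpn$. Hence the expected number of needed leaves is at most $L(L+1)pnM^7$.

Redraw the randomness until the number of needed leaves is at most twice this bound. This requires no access to the stream. It conditions on an event of probability at least $1/2$, so it at most doubles each failure probability.

By a Chernoff bound, with high probability each $u$ has at most $2Lp\Delta$ neighbors $v$ with $\phi_t(v)\le p_u$ for some $t$. The number of such edges $uv$ with $u$ needed is therefore

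$$O(\lambda^3\,n\,p^2\Delta\,M^7)=O(\lambda^3n),$$

since $p^2\Delta=\Delta^{-1/3}\le M^{-7}$.

**First pass.** Recover these edges. They determine all purchases of needed pieces, by induction on the round.

Indeed, suppose the earlier purchases of needed pieces are known. Every ancestor of a needed leaf is needed, so we know which needed leaves lie in bought pieces. An edge counted by $X(u)$ has its other endpoint in $R$. Hence we know $X(u)$ for every needed leaf. Closure under linked children then gives $Z(P)$ for every needed piece, and so the purchases in the current round. In particular, we learn when each vertex of $R$ first lies in a bought piece.

**Second pass.** For every $u\in V'$ and every round $t$, count the neighbors $v\in V'$ that have $\phi_t(v)\le p_u$ and lie in no piece bought before round $t$. All such $v$ are in $R$, so this condition can be tested on each update. The pass uses at most $nL$ counters.

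In round $t$, the value $X(u)$ is zero if $u$ already lies in a bought piece. Otherwise it is the corresponding count divided by $p_u$. We can therefore carry out all $L$ rounds on the whole of $\mathcal T$ from memory, in polynomial time and $\tilde O(n)$ space. This completes the proof of Lemma 5.1. ∎
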